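\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\tE}{\tilde{\mathcal{E}}_\infty}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Domain of attraction of BBM: a short proof]{A short proof of the domain of attraction theorem for branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

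\begin{document}

\begin{abstract}
Chen, Garban and Shekhar determined which initial configurations are attracted to the extremal process under branching Brownian motion with critical drift. We give a short proof of their theorem. In place of Bramson's $\psi$-function, it uses an elementary comparison between the FKPP equation and the heat equation on a fixed half-line. The proof also shows that the whole process converges as soon as the number of particles above a single level has the right limit law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
In a binary branching Brownian motion (BBM), particles follow independent standard Brownian motions and each one splits in two at rate one. Let $\{\chi_k(t)\}_{k\le n(t)}$ be the positions at time $t$ of the descendants of one particle at the origin. Given a point process $\theta=\sum_i\delta_{x_i}$, take i.i.d.\ copies $\chi^i$ of $\chi$, independent of $\theta$. The BBM with critical drift started from $\theta$ is
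\[
\theta_t=\sum_i\sum_{k\le n^i(t)}\delta_{x_i+\chi^i_k(t)-\sqrt2 t}.
\]
Chen, Garban and Shekhar proved in \cite{CGS23} that the fixed points of this evolution which have a top particle are the random shifts of the extremal process of \cite{ABBS13,ABK13}. In \cite{CGS24} they found the domains of attraction of these fixed points. The aim of this article is to give a simpler proof of the second result.

\subsection{The state space and the fixed point.}
We keep the setting of \cite{CGS24}. Write $\la f,\eta\ra=\int f\,d\eta$, and let $C_c^+(\R)$ be the set of non-negative continuous functions with compact support. The space $\M_2$ consists of the non-zero integer-valued measures $\eta$ on $\R$ such that
\[
\eta([0,\infty))<\infty\qquad\text{and}\qquad\int_{-\infty}^0e^{-\lambda x^2}\eta(dx)<\infty\quad\text{for all }\lambda>0.
\]
It carries the metric
\[
d_2(\eta,\eta')=|\max\eta-\max\eta'|+\sum_{k\ge1}2^{-k}\bigl(|\la h_k,\eta-\eta'\ra|\wedge1+|\la\alpha_k,\eta-\eta'\ra|\wedge1\bigr).
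\]
Here $\max\eta$ is the largest atom of $\eta$, and $(h_k)$ is a sequence in $C_c^+(\R)$ which determines vague convergence. The function $\alpha_k$ is continuous, equal to $e^{-x^2/k}$ on $(-\infty,-1]$, affine on $[-1,0]$ and zero on $[0,\infty)$. Convergence in law in $(\M_2,d_2)$ is denoted by $\overset{\calL_2}{\to}$.

The fixed point of interest is the extremal process of BBM without its derivative martingale shift,
\[
\tE=\sum_{i,j}\delta_{p_i+\mathcal D^i_j}.
\]
The $p_i$ form a Poisson process of intensity $\sqrt2\,\Cb_Me^{-\sqrt2x}dx$, where $\Cb_M$ is the constant in the tail of the limit law of the maximum. The $\mathcal D^i$ are i.i.d.\ copies of the decoration process of \cite{ABBS13,ABK13}, independent of the $p_i$. We will check along the way that $\theta_t$ and $\tE$ take values in $\M_2$.

\subsection{Main results.}
For an $\M_2$-valued point process $\theta$, set
\begin{equation}\label{X}
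X_t:=\frac1{t^{3/2}}\int_{-\infty}^0(-x)e^{\sqrt2x}e^{-\frac{x^2}{2t}}\,\theta(dx).
\end{equation}

\begin{theorem}\label{main}
Let $\theta_0=\theta$ be an $\M_2$-valued point process. The following statements about the limit $t\to\infty$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_t\to1$ in probability.
\item $\theta_t\overset{\calL_2}{\to}\tE$.
\item $\theta_t\to\tE$ in law for the vague topology.
\item $\theta_t([b,\infty))\to\tE([b,\infty))$ in law for every $b\in\R$.
\item $\theta_t([b,\infty))\to\tE([b,\infty))$ in law for some $b\in\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equivalence of (i), (ii) and (iv) is the main theorem of \cite{CGS24} (Theorem 1.4; we use the numbering of the arXiv version). The implication (iii)$\Rightarrow$(i) was left open there, and follows from the recent work \cite{CCSZ26}. The implication (v)$\Rightarrow$(i) is noted in \cite{CGS24} for deterministic $\theta$, while for random $\theta$ a set of levels with a limit point is used.
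\end{remark}

For completeness we also derive the Tauberian forms of the criterion, which are Theorems 1.2 and 1.3 of \cite{CGS24}. Let $\hth(A)=\theta(-A)$.

\begin{corollary}\label{tauber}
The convergence $\theta_t\overset{\calL_2}{\to}\tE$ holds if and only if $(X_t)_{t\ge1/2}$ is tight and
\begin{equation}\label{cubic}
\frac1{y^3}\int_0^yxe^{-\sqrt2x}\,\hth(dx)\overset{\P}{\longrightarrow}\frac13\sqrt{\frac2\pi}\qquad\text{as }y\to\infty.
\end{equation}
For deterministic $\theta$, it holds if and only if $\frac1y\int_1^yx^{-1}e^{-\sqrt2x}\,\hth(dx)\to\sqrt{2/\pi}$.
\end{corollary}

\subsection{Idea of the proof of Theorem \ref{main}.}
Put
\[
g_t(x):=x\,t^{-3/2}e^{-\frac{x^2}{2t}},\qquad\text{so that}\qquad X_t=\int_0^\infty g_t(x)e^{-\sqrt2x}\,\hth(dx).
\]
An atom of $\theta$ at $-x$ contributes a factor $1-e^{-\sqrt2x}v(t,x)$ to the Laplace functional of $\theta_t$, where $v$ solves a heat equation with killing. We stop the associated martingale twice. Stopping far to the left of the origin shows that the killing rate on $[0,\infty)$ is integrable in time. Stopping at the origin then shows that, after a large time $r$, the function $v$ nearly solves the heat equation on $(0,\infty)$ with zero boundary value. Hence $v$ is close to a multiple of $g_t$.

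The main point is that the error is at most $\epsilon(g_{2t}+g_{\sqrt t})$ on all of $[1,\infty)$. After integration against the initial configuration it becomes $\epsilon(X_{2t}+X_{\sqrt t})$. No functional of $\theta$ other than $X$ has to be studied, and this one estimate gives sufficiency, tightness and necessity.

\subsection{Relation to earlier work.}
The plan of comparing the Laplace functional of $\theta_t$ with the Laplace transform of $X_t$ is that of \cite{CGS24}, where it is traced back to Liggett \cite{Lig78}. In \cite{CGS24} the comparison rests on Bramson's $\psi$-estimate \cite[Proposition 8.3]{Bra83}, on convergence to the travelling wave and on tail estimates from \cite{ABK13}. It produces five error terms, two of which carry a logarithm and need a separate argument. Tightness of $X_t$ and convergence in $\M_2$ are further steps, based on a concentration inequality and on a study of the compact sets of $\M_2$. None of these ingredients is needed below.

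Chen, Chowdhury, Shekhar and Zhu \cite{CCSZ26} characterise vague convergence for all locally finite initial configurations, and also treat supercritical drifts. We do not consider these extensions. Their proof again uses the $\psi$-estimate, together with a decomposition of the line into several regions.

Our tools are classical. The Feynman--Kac formula and the restart at a large time $r$ come from \cite{Bra83}. Comparison with a Dirichlet heat equation is the method of G\"artner \cite{Gar82} and of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR13}. A barrier at a small power of $t$ behind the front is used in \cite{NRR17}. The profile $g_t$ is also well known; see \cite{Bra83,NRR17} and, for the maximum of BBM, \cite{Cha25}. What we add is the form of the error in Proposition \ref{key}, its short derivation, and its use for a class of test functions large enough to control the metric $d_2$.

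Besides McKean's equation and the many-to-one formula, we quote one result on BBM: the formula of \cite{ABK13} for the Laplace functional of $\tE$ (Proposition \ref{abk}). Its proof does use Bramson's theory. It serves only to identify the limit, it does not involve $\theta$, and it is an input of \cite{CGS24} as well.

\subsection*{Organization of the paper.}
Section \ref{s.prelim} collects standard facts. The estimate on $v$ is proved in Section \ref{s.key}, and Theorem \ref{main} in Section \ref{s.proof}. Section \ref{s.further} contains the proof of Corollary \ref{tauber} and two complements.

\subsection*{Notations.}
Under $\P_x$, the process $B$ is a standard Brownian motion started from $x$, and $\tau_a$ is its hitting time of $a$. The constants implied by $\lesssim$ may depend on the test function $f$. We say that $X$ is \emph{tight} if $\lim_{A\to\infty}\limsup_{t\to\infty}\P(X_t>A)=0$. Since $t^{3/2}X_t$ is finite and non-decreasing, this is the same as tightness of the family $(X_t)_{t\ge1/2}$.

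\section{Preliminaries}\label{s.prelim}

\subsection{Test functions and Laplace transforms.}\label{ss.test}
Let $\F$ be the set of lower semicontinuous functions $f:\R\to[0,\infty]$, not identically zero, such that $f(x)\le e^{-ax^2}$ for some $a>0$ and all sufficiently negative $x$. This set is stable under sums and positive multiples.

A non-zero integer-valued measure lies in $\M_2$ exactly when it integrates the bounded functions $e^{-(x\wedge0)^2/k}\in\F$, $k\ge1$. For such a function $f$, the many-to-one formula gives
\[
\E[\la f,\theta_t\ra\mid\theta]=e^t\int\E_x[f(B_t-\sqrt2t)]\,\theta(dx).
\]
The integrand is bounded and has a Gaussian tail at $-\infty$. Thus $\theta_t\in\M_2$ a.s.

\begin{lemma}\label{laplace}
Let $\xi_n,\xi$ be $\M_2$-valued point processes. If $\E[e^{-\la f,\xi_n\ra}]\to\E[e^{-\la f,\xi\ra}]$ for all $f\in\F$, then $\xi_n\overset{\calL_2}{\to}\xi$.
\end{lemma}

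\begin{proof}
List the functions $h_k,\alpha_k$ as $\ell_1,\ell_2,\dots$ By the definition of $d_2$, the map $\eta\mapsto(\max\eta,\la\ell_1,\eta\ra,\la\ell_2,\eta\ra,\dots)$ is a homeomorphism of $\M_2$ onto a subset of $\R^{\mathbb N}$. So it is enough to prove joint convergence in law of finitely many coordinates. For $b\in\R$ and $\lambda_j\ge0$, the function $f=\sum_{j\le m}\lambda_j\ell_j+\infty\cdot1_{(b,\infty)}$ belongs to $\F$, and
\[
e^{-\la f,\eta\ra}=1_{\{\max\eta\le b\}}\,e^{-\sum_{j\le m}\lambda_j\la\ell_j,\eta\ra}.
\]
By the continuity theorem for Laplace transforms, the finite measures $\P(\max\xi_n\le b,\ (\la\ell_j,\xi_n\ra)_{j\le m}\in\cdot\,)$ converge weakly to their analogue for $\xi$, for each $b$. Hence the joint distribution functions converge at all continuity points of the limit.
\end{proof}

\subsection{BBM and the FKPP equation.}
For $f\in\F$, define
\[
u(t,x):=1-\E\Bigl[\exp\Bigl(-\sum_{k\le n(t)}f(-x+\chi_k(t)-\sqrt2t)\Bigr)\Bigr],\qquad v(t,x):=e^{\sqrt2x}u(t,x).
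\]
Then $0<u<1$ for $t>0$, and $u$ is non-decreasing in $f$. By McKean's representation (\cite{McK75}, \cite[Lemma 5.5]{Bov17}), $u$ is for $t>0$ a classical solution of the FKPP equation in the moving frame, $\partial_tu=\frac12\partial_x^2u+\sqrt2\,\partial_xu+u-u^2$. Equivalently,
\begin{equation}\label{pde}
\partial_tv=\tfrac12\partial_x^2v-uv.
\end{equation}
The inequality $1-\prod(1-a_k)\le\sum a_k$ for $a_k\in[0,1]$ and the many-to-one formula give $u(t,x)\le e^t\,\E_x[u(0,B_t+\sqrt2t)]$. After completing the square, this reads
\begin{equation}\label{first}
v(t,x)\le\E_x[v(0,B_t)].
\end{equation}
The function $v(0,y)=e^{\sqrt2y}(1-e^{-f(-y)})$ is at most $e^{\sqrt2y}$ and has a Gaussian tail at $+\infty$, so it is bounded and integrable. Therefore \eqref{first} shows that:
\begin{itemize}
\item $v$ is bounded and $v(t,x)\lesssim t^{-1/2}$, so that $u(t,x)\to0$ for each fixed $x$;
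\item for each fixed $r$, the function $v(r,\cdot)$ has a Gaussian tail at $+\infty$.
\end{itemize}

Let $t,r>0$. By \eqref{pde} and It\^o's formula, $v(t+r-s,B_s)\exp(-\int_0^su(t+r-s',B_{s'})\,ds')$ is a bounded martingale for $s\in[0,t]$. Thus, for every stopping time $T\le t$,
\begin{equation}\label{FK}
v(t+r,x)=\E_x\Bigl[v(t+r-T,B_T)\,e^{-\int_0^Tu(t+r-s,B_s)\,ds}\Bigr].
\end{equation}

\subsection{The extremal process.}
For $f\in\F$ and $r>0$, let
\[
\Cb_r(f):=\sqrt{\frac2\pi}\int_0^\infty y\,v(r,y)\,dy\in(0,\infty).
\]

\begin{proposition}[{\cite[Theorem 2.1 and Proposition 3.2]{ABK13}}]\label{abk}
For non-zero $f\in C_c^+(\R)$,
\begin{equation}\label{lapE}
\E[e^{-\la f,\tE\ra}]=e^{-\Cb(f)},\qquad\text{where }\ \Cb(f):=\lim_{r\to\infty}\Cb_r(f).
\end{equation}
\end{proposition}

In \cite{ABK13} the process is shifted by $\frac1{\sqrt2}\log Z$, for an independent $Z>0$, and its Laplace functional is $\E[e^{-\Cb(f)Z}]$. The two formulations are equivalent. Indeed, a shift by $a$ multiplies the Poisson intensity, and hence the logarithm of the Laplace functional, by $e^{\sqrt2a}$, and the map $c\mapsto\E[e^{-cZ}]$ is injective.

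\subsection{Brownian motion killed at the origin.}
Let $x,y>0$. By the reflection principle, $\tau_0$ has density $s\mapsto g_s(x)/\sqrt{2\pi}$ under $\P_x$, and $\P_x(\tau_0\le t)\le e^{-x^2/(2t)}$. The density of $B_t$ on $\{\tau_0>t\}$ is
\begin{equation}\label{q}
q_t(x,y)=\frac{e^{-\frac{(x-y)^2}{2t}}}{\sqrt{2\pi t}}\bigl(1-e^{-\frac{2xy}t}\bigr)=\sqrt{\frac2\pi}\;g_t(x)\,y\,e^{-\frac{y^2}{2t}}\,\frac{\sinh(xy/t)}{xy/t}.
\end{equation}
The first expression gives $q_t(x,y)\le xy\,t^{-3/2}$ and $\int_0^\infty x\,q_t(x,y)\,dx=y$. We also note that $\int_0^\infty x\,g_t(x)\,dx=\sqrt{\pi/2}$ and that
\begin{equation}\label{doubling}
g_s(x)\le3g_t(x)\qquad\text{for }t/2\le s\le t.
\end{equation}

\section{A two-sided estimate for the FKPP equation}\label{s.key}

\begin{proposition}\label{key}
Let $f\in\F$. The limit $\Cb(f)=\lim_{r\to\infty}\Cb_r(f)$ exists in $(0,\infty)$. Moreover, for every $\epsilon>0$ there are $r,t_0>0$ such that for all $t\ge t_0$,
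\begin{align}
v(t+r,x)&\ge(\Cb(f)-\epsilon)\,g_t(x)&&\text{for }x\ge0,\label{low}\\
v(t+r,x)&\le\Cb(f)\,g_t(x)+\epsilon\bigl(g_{2t}(x)+g_{\sqrt t}(x)\bigr)&&\text{for }x\ge1.\label{up}
\end{align}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Stopping to the left of the origin.}
We first show that there is a constant $K$ such that
\begin{equation}\label{rough}
u(t,x)\le Kt^{-4/3}\qquad\text{for all }t>0,\ x\ge0.
\end{equation}
Let $t,L\ge1$ and $x\ge0$. Apply \eqref{FK} with $r=1$ and $T=t\wedge\tau_{-L}$, and bound the exponential by $1$. Since $v(\cdot,-L)\le e^{-\sqrt2L}$ and $\int_\R(1+|y|)v(1,y)\,dy<\infty$, we get
\begin{align*}
v(t+1,x)&\le e^{-\sqrt2L}+\int_{-L}^\infty q_t(x+L,y+L)\,v(1,y)\,dy\\
&\lesssim e^{-\sqrt2L}+(1+x)L^2t^{-3/2}.
\end{align*}
Take $L=t^{1/12}$ and multiply by $e^{-\sqrt2x}$. This proves \eqref{rough} for times at least $2$, and for smaller times it follows from $u\le1$.

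\subsection{Stopping at the origin.}
Set
\[
\delta_r:=\int_r^\infty Ks^{-4/3}ds,\qquad w_r(t,x):=\int_0^\infty q_t(x,y)\,v(r,y)\,dy.
\]
We claim that for all $t,r,x>0$,
\begin{equation}\label{sandwich}
e^{-\delta_r}w_r(t,x)\le v(t+r,x)\le w_r(t,x)+2\delta_r\,g_t(x)+3Kt^{-4/3}e^{-\frac{x^2}{2t}}.
\end{equation}
Apply \eqref{FK} with $T=t\wedge\tau_0$. On $\{\tau_0>t\}$ the exponential lies between $e^{-\delta_r}$ and $1$, by \eqref{rough}. So this event contributes between $e^{-\delta_r}w_r(t,x)$ and $w_r(t,x)$. Since $v(\cdot,0)=u(\cdot,0)$, the event $\{\tau_0\le t\}$ contributes at most
\[
\int_0^tK(t+r-s)^{-4/3}\,\frac{g_s(x)}{\sqrt{2\pi}}\,ds.
\]
The part $s\ge t/2$ of this integral is at most $2\delta_rg_t(x)$, by \eqref{doubling}. The part $s\le t/2$ is at most $K(t/2)^{-4/3}\P_x(\tau_0\le t)$. This proves \eqref{sandwich}.

Now integrate \eqref{sandwich} against $\sqrt{2/\pi}\,x\,dx$ on $(0,\infty)$:
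\[
e^{-\delta_r}\Cb_r(f)\le\Cb_{t+r}(f)\le\Cb_r(f)+2\delta_r+3Kt^{-1/3}.
\]
Letting $t\to\infty$ and then $r\to\infty$ gives $\limsup_t\Cb_t(f)\le\liminf_r\Cb_r(f)$. So $\Cb(f)$ exists, and for every $r>0$,
\begin{equation}\label{Cr}
0<e^{-\delta_r}\Cb_r(f)\le\Cb(f)\le\Cb_r(f)+2\delta_r<\infty.
\end{equation}

\subsection{Proof of \eqref{low} and \eqref{up}.}
Fix $r$ so large that $e^{-\delta_r}\Cb_r(f)$ and $\Cb_r(f)+2\delta_r$ are both within $\epsilon/4$ of $\Cb(f)$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $x$.

Since $\sinh z\ge z$ for $z\ge0$, formula \eqref{q} and monotone convergence give $w_r(t,x)\ge(\Cb_r(f)-o(1))\,g_t(x)$. With \eqref{sandwich}, this proves \eqref{low}.

For the upper bound, let $t\ge1$ and $z=xy/t$. By convexity of the exponential and the inequality $ab\le a^2/4+b^2$,
\[
\frac{\sinh z}z\le e^z\le1+t^{-1/4}e^{t^{1/4}z}\le1+t^{-1/4}e^{\frac{x^2}{4t}}e^{\frac{y^2}{\sqrt t}}.
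\]
Inserting this in \eqref{q}, we obtain
\[
w_r(t,x)\le\Cb_r(f)\,g_t(x)+3t^{-1/4}g_{2t}(x)\int_0^\infty y\,e^{\frac{y^2}{\sqrt t}}v(r,y)\,dy.
\]
The integral stays bounded as $t\to\infty$, because $v(r,\cdot)$ has a Gaussian tail. For the last term of \eqref{sandwich}, the definition of $g$ gives
\[
t^{-4/3}e^{-\frac{x^2}{2t}}\le
\begin{cases}
t^{-1/12}\,g_t(x)&\text{if }x\ge t^{1/4},\\[2pt]
2t^{-7/12}\,g_{\sqrt t}(x)&\text{if }1\le x\le t^{1/4}.
\end{cases}
\]
Altogether, on $[1,\infty)$,
\[
v(t+r,\cdot)\le(\Cb(f)+\epsilon/4)\,g_t+o(1)\,(g_t+g_{2t}+g_{\sqrt t}).
\]
As $g_t\le3g_{2t}$, this proves \eqref{up}, and with it Proposition \ref{key}.\qed

\section{Proof of Theorem \ref{main}}\label{s.proof}

\subsection{The Laplace functional of $\tE$ on $\F$.}

\begin{lemma}\label{extend}
Formula \eqref{lapE} holds for all $f\in\F$. If $f\in\F$ is bounded, then $\Cb(\lambda f)\to0$ as $\lambda\downarrow0$. In particular $\tE\in\M_2$ a.s.
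\end{lemma}

\begin{proof}
A constant $K$ which satisfies \eqref{rough} for $f$ does so for every smaller function in $\F$. Hence \eqref{Cr} holds for all these functions with the same $\delta_r$.

Since $f$ is lower semicontinuous, there are non-zero $f_n\in C_c^+(\R)$ with $f_n\uparrow f$. Then $\Cb_r(f_n)\uparrow\Cb_r(f)$, so $e^{-\delta_r}\Cb_r(f)\le\lim_n\Cb(f_n)\le\Cb(f)$. Letting $r\to\infty$ gives $\Cb(f_n)\to\Cb(f)$, and \eqref{lapE} passes to the limit.

If $f$ is bounded, then $\Cb_r(\lambda f)\to0$ as $\lambda\downarrow0$ by dominated convergence. So $\limsup_{\lambda\downarrow0}\Cb(\lambda f)\le2\delta_r$ for every $r$, which is the second claim. By \eqref{lapE} it follows that $\la f,\tE\ra<\infty$ a.s., and the criterion of Section \ref{ss.test} gives $\tE\in\M_2$.
\end{proof}

\subsection{Reduction to the Laplace transform of $X_t$.}
Let $f\in\F$. Conditioning on $\theta$, we have
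\[
\E[e^{-\la f,\theta_t\ra}]=\E[e^{-Y_t}],\qquad Y_t:=-\int_\R\log(1-u(t,x))\,\hth(dx).
\]
The measure $\hth$ has finitely many atoms in $(-\infty,1)$, and $u(t,x)\to0$ at each of them. On $[1,\infty)$ we have $-\log(1-u)\le(1+o(1))u$ uniformly, by \eqref{rough}. Also $-\log(1-u)\ge u$ everywhere. Now integrate the bounds of Proposition \ref{key}, taken with $\epsilon/2$, against $e^{-\sqrt2x}\hth(dx)$. The factor $1+o(1)$ is absorbed using $X_t\le3X_{2t}$. We find that for every $\epsilon>0$ there are deterministic $r$ and $t_0$ such that, for $t\ge t_0$,
\begin{equation}\label{XY}
(\Cb(f)-\epsilon)X_t\le Y_{t+r}\le\Cb(f)X_t+\epsilon(X_{2t}+X_{\sqrt t})+\rho_t,
\end{equation}
where $0\le\rho_t\to0$ a.s.

\begin{lemma}\label{transfer}
Suppose that $X$ is tight and let $f\in\F$. Then $\E[e^{-\la f,\theta_t\ra}]$ and $\E[e^{-\Cb(f)X_t}]$ have the same upper limit and the same lower limit as $t\to\infty$.
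\end{lemma}

\begin{proof}
By \eqref{XY} and the bound $|e^{-a}-e^{-b}|\le1\wedge|a-b|$ for $a,b\ge0$,
\[
\limsup_{t\to\infty}\bigl|\E[e^{-Y_{t+r}}]-\E[e^{-\Cb(f)X_t}]\bigr|\le\limsup_{t\to\infty}\E\bigl[1\wedge\epsilon(X_t+X_{2t}+X_{\sqrt t})\bigr].
\]
The upper and lower limits of $\E[e^{-Y_{t+r}}]$ do not depend on $r$. By tightness, the right-hand side tends to $0$ with $\epsilon$.
\end{proof}

\subsection{Condition (i) is sufficient.}
For fixed $b\in\R$ and $t>0$, almost surely neither $\theta_t$ nor $\tE$ has an atom at $b$. In (iv) and (v) we may therefore replace $[b,\infty)$ by $(b,\infty)$, whose indicator function is in $\F$.

Assume (i). Then $X$ is tight, and Lemmas \ref{transfer} and \ref{extend} give
\[
\E[e^{-\la f,\theta_t\ra}]\longrightarrow e^{-\Cb(f)}=\E[e^{-\la f,\tE\ra}]\qquad\text{for all }f\in\F.
\]
Lemma \ref{laplace} yields (ii), and hence (iii). The choice $f=\lambda1_{(b,\infty)}$, $\lambda>0$, yields (iv), and hence (v).

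\subsection{Condition (i) is necessary.}\label{ss.nec}
Each of (ii)--(v) provides a bounded $f\in\F$ such that $\la f,\theta_t\ra\to\la f,\tE\ra$ in law. By Lemma \ref{extend},
\begin{equation}\label{hyp}
\E[e^{-\la\lambda f,\theta_t\ra}]\longrightarrow e^{-\Cb(\lambda f)}\qquad\text{for all }\lambda>0.
\end{equation}
The function $\lambda\mapsto\Cb(\lambda f)=-\log\E[e^{-\lambda\la f,\tE\ra}]$ is continuous and tends to $0$ as $\lambda\downarrow0$. So it takes every value $c\in(0,\Cb(f)]$.

Given such a value $c=\Cb(\lambda f)$, apply the lower bound in \eqref{XY} to $\lambda f$, with $\epsilon=c/2$. With \eqref{hyp}, it gives
\[
(1-e^{-1})\limsup_{t\to\infty}\P(X_t>2/c)\le\limsup_{t\to\infty}\E[1-e^{-cX_t/2}]\le1-e^{-c}.
\]
Letting $c\downarrow0$ shows that $X$ is tight. Lemma \ref{transfer} and \eqref{hyp} now give $\E[e^{-cX_t}]\to e^{-c}$ for all $c\in(0,\Cb(f)]$. In particular, for $c=\Cb(f)/2$,
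\[
\E\bigl[(e^{-cX_t}-e^{-c})^2\bigr]=\E[e^{-2cX_t}]-2e^{-c}\,\E[e^{-cX_t}]+e^{-2c}\longrightarrow0.
\]
Hence $X_t\to1$ in probability. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Corollary \ref{tauber} and further discussion}\label{s.further}

\subsection{Proof of Corollary \ref{tauber}.}
We run Feller's proof of Karamata's Tauberian theorem along subsequences. Let
\[
F(y)=\int_{[0,y]}xe^{-\sqrt2x}\,\hth(dx),\qquad G_t(z)=t^{-3/2}F(\sqrt{tz}),\qquad G(z)=\frac13\sqrt{\frac2\pi}\,z^{3/2}.
\]
Condition \eqref{cubic} says that $G_t(z)\to G(z)$ in probability for one, or equivalently every, $z>0$. For $\lambda>0$,
\[
\int_0^\infty e^{-\lambda z}dG_t(z)=(2\lambda)^{-3/2}X_{t/(2\lambda)},\qquad\int_0^\infty e^{-\lambda z}dG(z)=(2\lambda)^{-3/2}.
\]

Assume (i), so that $X$ is tight. Every sequence of times tending to infinity has a subsequence along which, a.s., the transform of $G_t$ converges to that of $G$ at all rational $\lambda>0$. By monotonicity it then converges at all $\lambda>0$. Such convergence of transforms implies convergence of the distribution functions at continuity points \cite[XIII.1, Theorem 2a]{Fel71}. Thus $G_t(1)\to G(1)$ a.s.\ along the subsequence, which proves \eqref{cubic}.

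Conversely, assume \eqref{cubic} and that $X$ is tight. Extracting subsequences along which $G_t\to G$ a.s.\ at all rational points, we see that $\int_0^Ae^{-z/2}dG_t\to\int_0^Ae^{-z/2}dG$ in probability for each $A$. The remaining part of $X_t=\int_0^\infty e^{-z/2}dG_t$ is at most $3e^{-A/4}X_{2t}$. Letting $A\to\infty$ gives (i).

Finally, let $\theta$ be deterministic. Under \eqref{cubic} we have $F(y)=O(1+y^3)$, so $X_t=\frac12\int_0^\infty e^{-z/2}G_t(z)\,dz$ is bounded for $t\ge1/2$, and tightness is automatic. Let $H(y)=\int_1^yx^{-2}dF(x)$. Integration by parts gives
\[
H(y)=\frac{F(y)}{y^2}+2\int_1^y\frac{F(x)}{x^3}dx+O(1),\qquad F(y)=y^2H(y)-2\int_1^yxH(x)\,dx+O(1).
\]
Hence $F(y)\sim cy^3/3$ if and only if $H(y)\sim cy$. Taking $c=\sqrt{2/\pi}$ ends the proof.\qed

\subsection{The other fixed points.}
Let $S$ be a real random variable independent of $\tE$. The shifted process $\tE(\cdot-S)$ has Laplace functional $\E[\exp(-\Cb(f)e^{\sqrt2S})]$. Theorem \ref{main} holds for this process if (i) is replaced by the convergence in law of $X_t$ to $e^{\sqrt2S}$, in agreement with \cite[Remark 6]{CGS24}. Only the last step of Section \ref{ss.nec} needs a different argument. We obtain as before that $X$ is tight and that $\E[e^{-cX_t}]\to\E[\exp(-ce^{\sqrt2S})]$ for all $c$ in an interval. Since Laplace transforms are analytic, this identifies every subsequential limit law of $X_t$.

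\subsection{The Feller property.}
We have not used the Feller property \cite[Theorem 1.1]{CGS24}, but it also follows from Lemma \ref{laplace}. Fix $t>0$ and $f\in\F$, and let $\phi(x)=-\log(1-u(t,-x))$. Started from $\eta\in\M_2$, the process satisfies $\E[e^{-\la f,\theta_t\ra}]=e^{-\la\phi,\eta\ra}$. So it suffices to show that $\la\phi,\eta_n\ra\to\la\phi,\eta\ra$ whenever $d_2(\eta_n,\eta)\to0$.

The function $\phi$ is continuous and has a Gaussian tail at $-\infty$. Hence there is $k$ such that $\phi\le e^{-A^2/k}\alpha_k$ on $(-\infty,-A]$ for all large $A$. As $\la\alpha_k,\eta_n\ra$ is bounded, this half-line contributes an amount which tends to $0$ as $A\to\infty$, uniformly in $n$. As $\max\eta_n$ is bounded, the remaining atoms lie in a fixed compact set, where vague convergence applies.

\end{document}
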